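# Wild Ribbon Knots and Bendings of Hyperbolic Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Apanasov's theorem that, for every nontrivial ribbon $m$-knot $K\subset S^{m+2}$, $m\ge2$, some uniform lattice of $\mathrm{SO}^\circ(m+1,1)$ acts conformally on $S^{m+2}$ with limit set an everywhere wild infinite compounding of $K$. The knot is drawn by finitely many bendings of a round sphere, and an elementary congruence argument gives a lattice in which this pattern recurs sparsely. The proof is the same in all dimensions.

## 1. Introduction

This paper concerns a link, found by Apanasov, between knots of codimension two and representations of hyperbolic lattices. We reprove the main theorem of [A1], together with the quasisymmetry asserted there.

**Theorem 3.1.** *Let $K\subset S^{m+2}$, $m\ge 2$, be a nontrivial ribbon $m$-knot. Then some uniform lattice $\Gamma\subset \mathrm{SO}^\circ(m+1,1)$ has a discrete, faithful, convex cocompact representation $\rho:\Gamma\to\text{Möb}(m+2)$ whose limit set $K_\infty$ is a quasisymmetric, everywhere wild $m$-knot and an infinite compounding of $K$. The group $G=\rho\Gamma$ acts ergodically on $K_\infty$.*

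The original argument ([A1], see also [A2, A3]) replaces the ribbons by chains of round balls. It needs a discrete group in each ball, with matching subgroups for adjacent balls, and exhibits such groups for $m=2$ by means of reflections. Maskit combination assembles them, and a further step identifies the result with a lattice. Wildness is detected by the Alexander module. Other wild $2$-spheres appear as limit sets in work of Belegradek [Be] and Hinojosa [H]. Boege, Hinojosa and Verjovsky [BHV] obtain wild $m$-knots for $m\le5$ from right-angled reflection groups and a cubulation theorem for knots.

We keep Apanasov's chains of balls, but we start from a single lattice and bend it. The lattice is chosen so that every large ball sees only one copy of a fixed finite set of bending hyperplanes (Lemma 2.1). Discreteness then holds because local quasigeodesics are quasigeodesics. The knot type is identified by a covering argument, and wildness follows from van Kampen's theorem. No reflection groups, combination theorems or separability theorems are needed. The proof also covers knots whose first Alexander module vanishes, such as spins of nontrivial classical knots with Alexander polynomial $1$.

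Several ingredients are borrowed. Bending is due to Apanasov and Thurston, see [A2, JM]. The first step of Lemma 2.1 is the congruence argument of Millson and Margulis–Vinberg, see [Mi, KPV, BT]. The rest of that lemma is a direct substitute for the separability theorem of [BHW], whose proof also uses auxiliary hyperplanes. The covering argument is Kuiper's [Ku], applied to a knot surgery of the kind used in [FS]. Detecting wild limit sets by the group of the complement is classical, see [Ka].

## 2. Bendings and arithmetic lattices

We use the hyperboloid models $\mathbb H=\mathbb H^{m+1}\subset\mathbb R^{m+1,1}$ and $\mathbb H^{m+3}\subset \mathbb R^{m+1,1}\oplus\mathbb R^2$, with ideal boundaries $S^m\subset S^{m+2}$. The group $\mathrm{SO}^\circ(m+1,1)$ acts trivially on $\mathbb R^2$. Closures are taken in $\overline{\mathbb H}=\mathbb H\cup S^m$, and $B(x,R)$ is a closed ball in $\mathbb H$.

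A *wall* is a hyperplane $W=e^\perp\cap\mathbb H$, cooriented by $e$, together with a rotation $r_W\in \mathrm{SO}(\mathbb Re\oplus\mathbb R^2)$. This rotation fixes $\overline W$ pointwise. An element $\gamma\in \mathrm{SO}^\circ(m+1,1)$ takes $W$ to the wall with data $\gamma e$ and $\gamma r_W\gamma^{-1}$. If $\gamma e=e$, this is the same wall.

Let $\mathcal A$ be a locally finite family of disjoint walls missing a base point $o$. If the segment from $x$ to $y$ crosses $W_1,\dots,W_l$ in this order, put
$$\beta(x,y)=r_{W_1}^{\pm1}\cdots r_{W_l}^{\pm1},$$
with the signs of the crossings. Then $\beta(x,y)\beta(y,z)=\beta(x,z)$, and the *bending map*
$$F_{\mathcal A}:\mathbb H\to\mathbb H^{m+3},\qquad F_{\mathcal A}(x)=\beta(o,x)\,x,$$
extends across the walls to a $1$-Lipschitz map. Up to an isometry, its restriction to a ball depends only on the walls meeting that ball. If $\mathcal A$ is finite, $F_{\mathcal A}$ extends continuously to $S^m$. If $\mathcal A$ is invariant under a group $\Gamma$, then $F_{\mathcal A}$ is equivariant for the representation
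$$\rho(\gamma)=\beta(o,\gamma o)\,\gamma. \tag{2.1}$$

We shall quote two standard facts.

**(F1)** For each $c$ there is $\ell$ with the following property. A $1$-Lipschitz map $F:\mathbb H\to\mathbb H^{m+3}$ such that $d(Fx,Fy)\ge d(x,y)-c$ whenever $d(x,y)\le\ell$ is a quasi-isometric embedding. This is the local-to-global principle for quasigeodesics [CDP, Ch. 3].

**(F2)** Suppose a quasi-isometric embedding $\mathbb H\to\mathbb H^{m+3}$ is equivariant for a representation $\rho$ of a torsion-free uniform lattice $\Gamma$. Then $\rho$ is discrete, faithful and convex cocompact, and the boundary map is an equivariant quasisymmetric homeomorphism $S^m\to\Lambda(\rho\Gamma)$ [CDP, Tu]. The action on $\Lambda(\rho\Gamma)$ is ergodic, both for the Patterson–Sullivan measure and for the image of Lebesgue measure on $S^m$ [Su].

Choose coordinates in which the form on $\mathbb R^{m+1,1}$ is $-\sqrt2\,x_0^2+x_1^2+\dots+x_{m+1}^2$, and let $L=\mathbb Z[\sqrt2]^{m+2}$. The Galois conjugate form is positive definite, and the stabilizer of $L$ in $\mathrm{SO}^\circ(m+1,1)$ is a uniform lattice [Bo]. Its principal congruence subgroups of level $q\ge3$ are torsion-free. The hyperplanes $e^\perp$ with $e\in L$ are called *rational*. They are dense among all hyperplanes.

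**Lemma 2.1.** *Let $W_i=e_i^\perp$, $e_i\in L$, $1\le i\le k$, be hyperplanes with disjoint closures, and let $R>\max_i d(o,W_i)$. There is a torsion-free uniform lattice $\Gamma$ such that:*

*(a) $d(o,\gamma o)>2R$ for all $\gamma\in\Gamma\setminus\{1\}$;*

*(b) for each $p\in\mathbb H$ there is $\gamma\in\Gamma$ such that $ge_i=\gamma e_i$ whenever $g\in\Gamma$ and $gW_i$ meets $B(p,R)$.*

*Proof.* For $i<j$, consider the vectors $z$ such that $\langle z,\cdot\rangle$ is negative on $W_i$, positive on $W_j$, and has no zero on any $\overline W_l$. They form an open cone. It is nonempty, as one sees by pushing $W_i$ slightly towards $W_j$. The cone contains a finite generating set $Z_{ij}$ of the module $L$: take a large multiple of one vector of $L$ in the cone, and its sums with the basis vectors. Put $Z=\bigcup Z_{ij}$ and $V=Z\cup\{e_1,\dots,e_k\}$.

Let $Q$ consist of $o$ and all points within distance $R$ of two different $W_i$. This set is compact. Let $\Delta$ be the principal congruence subgroup of a large level $q$. We may assume that $d(Q,gQ)>2R$ for all $g\in\Delta\setminus\{1\}$, which gives (a) for every subgroup of $\Delta$.

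*Step 1.* For large $q$, if $u,v\in V$, $u'\in\Delta u$, $v'\in\Delta v$, and the hyperplanes of $u'$ and $v'$ meet a common $R$-ball, then
$$\langle u',v'\rangle=\langle u,v\rangle. \tag{2.2}$$
Indeed, the difference lies in $q\mathbb Z[\sqrt2]$. It is bounded independently of $q$, since $|\langle u',v'\rangle|\le|u||v|\cosh 2R$. So is its Galois conjugate, by the Cauchy–Schwarz inequality. But a nonzero element of $q\mathbb Z[\sqrt2]$ has norm at least $q^2$ in absolute value.

This has two consequences. First, at most one vector of each orbit $\Delta u$ has its hyperplane meeting a given $R$-ball: the difference of two such vectors is isotropic, hence zero because the conjugate form is definite. Second, no hyperplane of $\Delta Z$ meets any $gW_l$, $g\in\Delta$, since the Gram matrix of two normals shows whether their hyperplanes have disjoint closures.

*Step 2.* For $z\in Z$, let $\chi_z(x,y)$ be the algebraic intersection number of the segment $[x,y]$ with the cooriented hyperplanes of $\Delta z$. It is additive and $\Delta$-invariant. Hence $g\mapsto\chi_z(x,gx)$ is a homomorphism $\Delta\to\mathbb Z$, independent of $x$. Define $\Gamma$ to be the intersection of the kernels of these homomorphisms modulo $3$. It has finite index in $\Delta$. By Step 1 it contains the stabilizer in $\Delta$ of each $W_l$.

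Suppose that $B(p,R)$ contains points $x\in gW_i$ and $y\in hW_j$, where $i<j$ and $g,h\in\Gamma$. Choose $x_0\in W_i$ and $y_0\in W_j$ in $B(o,R)$. For $z\in Z_{ij}$, Step 1 gives
$$\chi_z(x,y)=\chi_z(gx_0,hy_0)\equiv\chi_z(x_0,y_0)=1\pmod 3,$$
and also $|\chi_z(x,y)|\le1$. So there is $z'\in\Delta z$ with $\langle z',x\rangle<0<\langle z',y\rangle$.

*Step 3.* By (2.2), the vectors $ge_i,\ he_j,\ z'$ have the same Gram matrix as $e_i,\ e_j,\ z$, where $z$ runs over $Z_{ij}$. Since $Z_{ij}$ spans, there is a linear isometry $\gamma$ with
$$\gamma e_i=ge_i,\qquad \gamma e_j=he_j,\qquad \gamma z=z'\quad(z\in Z_{ij}).$$
Since $Z_{ij}$ generates $L$, we have $(\gamma-1)L\subset qL$, and therefore $\det\gamma=1$. The point $\gamma^{-1}x$ lies in $\pm W_i$ and has negative product with each $z\in Z_{ij}$, so it lies in $W_i$. Thus $\gamma$ preserves the sheet $\mathbb H$, and $\gamma\in\Delta$. As $g^{-1}\gamma$ stabilizes $W_i$, we get $\gamma\in\Gamma$.

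Finally, $\gamma^{-1}p\in Q$, and at most one element of $\Delta$ has this property. So the same $\gamma$ serves for all such pairs of hyperplanes meeting $B(p,R)$. This proves (b) when two different indices occur. When only one occurs, (b) follows from Step 1. ∎

## 3. Ribbon $m$-knots in the sphere $S^{m+2}$

As in [A1], knots are considered up to orientation-preserving homeomorphisms of $S^{m+2}$. Take an oriented trivial link of $m$-spheres $S_0,\dots,S_r$. Join them in the pattern of a tree by $r$ disjoint bands $[0,1]\times D^m$, which meet the link only in their end discs and respect orientations. Replacing the end discs by the tubes $[0,1]\times\partial D^m$ gives a *ribbon $m$-knot*.

For $m\ge2$, its type depends only on the link and on the core arcs of the bands. Indeed, a band can be shrunk towards its core, and a thin band is determined by its unit normal field along the core. This field is a path in $S^m$ with prescribed ends, and $S^m$ is simply connected.

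Nontriviality of the knot enters only through the following unknotting criterion.

**(F3)** A ribbon $m$-knot with group $\mathbb Z$ is trivial. See [KM] for $m\ge3$ and [FQ, Theorem 11.7A] for $m=2$.

Following [A1, §4], we call $K_\infty$ an *infinite compounding* of $K$ if $K_\infty=\bigcap_s N_s$, where $N_{s+1}\subset\operatorname{int}N_s$, each $N_s\cong S^m\times D^2$ is a tubular neighborhood of a connected sum of $n_s$ copies of $K$, and $n_s\to\infty$. A knot is *everywhere wild* if it is locally flat at no point. It is then nowhere locally equivalent to a polyhedron, since the locally flat points of a polyhedron are dense.

**Theorem 3.1.** *Let $K\subset S^{m+2}$, $m\ge 2$, be a nontrivial ribbon $m$-knot. Then some uniform lattice $\Gamma\subset \mathrm{SO}^\circ(m+1,1)$ has a discrete, faithful, convex cocompact representation $\rho:\Gamma\to\text{Möb}(m+2)$ whose limit set $K_\infty$ is a quasisymmetric, everywhere wild $m$-knot and an infinite compounding of $K$. The group $G=\rho\Gamma$ acts ergodically on $K_\infty$.*

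The proof starts from a finite model, a version of the chains of balls in [A1].

**Lemma 3.2.** *There is a finite family $\mathcal C=\{W_1,\dots,W_k\}$ of rational walls with disjoint closures such that $F_{\mathcal C}|S^m$ is an embedding of the knot type of $K$.*

*Proof.* Call the hyperplanes $\mathbb R^{m+1}\times\{t\}\subset\mathbb R^{m+2}$ horizontal. Take the $S_i$ to be the oriented boundaries of disjoint round balls in one of them, and let the cores leave the spheres along outer radii. Homotopic systems of arcs are isotopic in dimension at least $4$. So we may approximate the cores by staircases: polygons with horizontal and vertical edges and angles at least $90^\circ$, in which each vertical edge lies between two horizontal edges pointing the same way. Assign to a horizontal edge its horizontal hyperplane. Assign to a vertical edge the hyperplane through it orthogonal to its two neighbors.

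For small $\varepsilon$, mark points along the cores with gaps between $3\varepsilon/2$ and $7\varepsilon/4$. Do this so that the endpoints and the corners between horizontal edges are marked, while each end of a vertical edge is halfway between consecutive marks. About each mark take the $(m+1)$-ball of radius $\varepsilon$ in the assigned hyperplane. Truncate it by the $m$-planes orthogonal to its part of the core at the halfway points. For a mark on $S_i$, remove also the part inside $S_i$. Call the resulting sets beads.

The two caps removed from a ball are disjoint, since $\arccos(3/4)<45^\circ$. Consecutive beads meet exactly in a common round $m$-disc. Other beads are disjoint, since their centers are at least $3\varepsilon/\sqrt2>2\varepsilon$ apart. Only the end beads meet the link. Thus the beads form bands with the given cores. These bands respect orientations, because a stair step matches the standard orientations of its two horizontal hyperplanes. Hence $K$ is represented by finitely many round $m$-spheres with disjoint round holes, joined along their boundaries in the pattern of a tree.

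We unfold these pieces onto $S^m$. After a Möbius transformation, one piece lies in $S^m$ with the right orientation. Choose $o$ in the interior of its convex hull. Suppose a piece has been written as $gP$, with $P\subset S^m$ and $g$ Möbius. Let the next piece be attached along $g(\partial W)$, where $\partial W$ bounds a hole of $P$, and coorient $W$ towards that hole. The rotations about $W$ act transitively on the round $m$-discs bounded by $\partial W$. So the next piece is $g\,r_WP'$, for some rotation $r_W$ and some $P'$ in that hole. The unfolded pieces tile $S^m$, and the walls so obtained give $F_{\mathcal C}(S^m)=K$.

Finally, move each wall, with its rotation, along a short path of isometries to a rational position. Near each point of $S^m$, the embedding changes only by composition on both sides with Möbius maps close to the identity. It therefore stays injective and moves by a locally flat isotopy. Such an isotopy is ambient [EK]. ∎

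## 4. The construction

Fix $\mathcal C$ as in Lemma 3.2 and write $K=F_{\mathcal C}(S^m)$. We first take some constants from this finite model, and only then choose the lattice.

### The finite model

The linear projection onto $\mathbb R^{m+1,1}$ induces a map $\pi:S^{m+2}\to\overline{\mathbb H}$ which is the identity on $S^m$. It identifies $S^{m+2}\setminus S^m$ with $\mathbb H\times S^1$, where $\mathrm{SO}^\circ(m+1,1)$ acts on the first factor only. The part of $S^{m+2}$ over the complement of an open ball about $o$ is a tubular neighborhood $S^m\times D^2$ of $S^m$.

Let $W\in\mathcal C$ have unit normal $e$. In the same way, $S^{m+2}\setminus\partial W=W\times S^2$, where $S^2$ is the unit sphere of $\mathbb Re\oplus\mathbb R^2$. The point $\pi(p,v)$ has signed distance $\operatorname{artanh}\langle v,e\rangle$ from $W$, and the two halves of $S^m$ are $W\times\{\pm e\}$. Since $F_{\mathcal C}|S^m$ is injective near $\partial W$, we have $r_We\ne-e$.

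**Lemma 4.1.** *There is $c$ such that $d(F_{\mathcal C}x,F_{\mathcal C}y)\ge d(x,y)-c$ for all $x,y\in\mathbb H$.*

*Proof.* Write $F=F_{\mathcal C}$. Suppose first that just one wall $W$ separates $x$ and $y$. Let $s,t$ be their distances from $W$, let $u$ be the distance between their projections to $W$, and put $\kappa=\langle e,r_We\rangle>-1$. Then
$$\cosh d(Fx,Fy)=\cosh s\cosh t\cosh u+\kappa\sinh s\sinh t\ \ge\ \tfrac{1+\kappa}{2}\cosh d(x,y),$$
so the loss of distance is bounded for such pairs.

It now suffices to bound the loss along sequences $x_n\to\xi$, $y_n\to\eta$ in $\overline{\mathbb H}$. If $\xi=\eta$, then eventually $[x_n,y_n]$ meets at most one wall. Otherwise $Fx_n$ and $Fy_n$ do not tend to a common ideal point, so
$$d(Fx_n,Fy_n)=d(Fx_n,o)+d(o,Fy_n)+O(1)=d(x_n,o)+d(o,y_n)+O(1).$$
The last equality holds because $F$ is made of finitely many isometries. ∎

Next we extend the bending off $S^m$. Since $r_We\ne-e$, there is a homeomorphism $\tau$ of $S^2$ equal to the identity near $-e$ and to $r_W$ near $e$. Extend $\mathrm{id}_W\times\tau$ by the identity on $\partial W$ to a homeomorphism $T_W$ of $S^{m+2}$. It commutes with the stabilizer of $e$ in $\mathrm{SO}^\circ(m+1,1)$, so we may put $T_{\gamma W}=\gamma T_W\gamma^{-1}$.

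Let $U_W$ be the closure of the $a$-neighborhood of $W$. Fix $a$ so large that, over the complement of $U_W$, the map $T_W$ is the identity on the negative side and $r_W$ on the positive side.

Let $\mathcal A$ be a family as in §2 consisting of translates of walls of $\mathcal C$. If $x=\pi(y)$ lies in at most one $U_W$, $W\in\mathcal A$, define
$$\Phi_{\mathcal A}(y)=\begin{cases}\beta(o,x)\,y&\text{if $x$ lies in no $U_W$,}\\ \beta(o,x_W)\,T_W\,y&\text{if $x\in U_W$,}\end{cases}$$
where $x_W$ is a point just on the negative side of $W$. We allow $x\in S^m$ only when $\mathcal A$ is finite, and there $\Phi_{\mathcal A}=F_{\mathcal A}$. Locally $\Phi_{\mathcal A}$ is a Möbius map, or a Möbius map composed with one $T_W$. So it is a local homeomorphism.

The local homeomorphism $\Phi_{\mathcal C}$ is defined near the compact set $S^m$ and is injective on it. Hence it is injective on a neighborhood of $S^m$. Choose a ball $B=B(o,b)$ meeting every $W_i$, so large that $\Phi_{\mathcal C}$ is defined and injective near
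$$N=S^{m+2}\setminus(\operatorname{int}B\times S^1).$$
In particular, $U_{W_i}\cap U_{W_j}\subset\operatorname{int}B$ for $i\ne j$. The set
$$E=S^{m+2}\setminus\operatorname{int}\Phi_{\mathcal C}(N)$$
is the exterior of $K$, and $\Phi_{\mathcal C}$ identifies $\partial B\times S^1$ with $\partial E$.

### The representation

Let $\ell$ correspond to $c$ by (F1). Take $R>\max(\ell,a+b)$, large enough also for Lemma 4.2 below. Let $\Gamma$ be given by Lemma 2.1, and put $\mathcal A=\Gamma\mathcal C$. We call the families $\gamma\mathcal C$ *clusters*.

By Lemma 2.1(b), all walls of $\mathcal A$ meeting a given $R$-ball belong to one cluster. So $\mathcal A$ is a locally finite family of disjoint walls, with well-defined coorientations and rotations. The walls meeting $B(\gamma o,R)$ are exactly the $k$ walls of $\gamma\mathcal C$. Define $\rho$ by (2.1), and put $G=\rho\Gamma$.

On each $R$-ball, $F_{\mathcal A}$ agrees with some $F_{\mathcal C}\gamma^{-1}$ up to an isometry. By Lemma 4.1 and (F1), $F_{\mathcal A}$ is a quasi-isometric embedding. By (F2), $\rho$ is discrete, faithful and convex cocompact, and $K_\infty=\Lambda(G)$ is a quasisymmetric $m$-knot on which $G$ acts ergodically. It remains to determine its topology.

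### The complement of the limit set

Enumerate $\Gamma=\{\gamma_1=1,\gamma_2,\dots\}$ so that $d(o,\gamma_jo)$ is nondecreasing. The balls $B_j=\gamma_jB$ are disjoint by Lemma 2.1(a). Put $\mathcal A_n=\gamma_1\mathcal C\cup\dots\cup\gamma_n\mathcal C$.

**Lemma 4.2.** *If $R$ is large enough in terms of $\mathcal C$ and $o$, then at most one wall of $\gamma_l\mathcal C$ belongs to $\mathcal A_{l-1}$.*

*Proof.* Suppose $\gamma_lW_i\in\gamma_j\mathcal C$ with $j<l$, and put $p=\gamma_l^{-1}\gamma_jo$. Then $d(p,o)>2R$ and $d(p,W_i)\le\max_h d(o,W_h)$. The half-space $\{x:d(x,p)\le d(x,o)\}$ contains both $p$ and $\gamma_l^{-1}o$, and its distance from $o$ exceeds $R$.

Use the Poincaré ball centered at $o$. As $R\to\infty$, the Euclidean diameter of this half-space and the Euclidean distance from $p$ to $\overline W_i$ tend to $0$ uniformly. Hence so does the Euclidean distance from $\gamma_l^{-1}o$ to $\overline W_i$. The compact sets $\overline W_i$ are disjoint, so for large $R$ only one $i$ is possible. ∎

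By *surgery at $\gamma B$* we mean removing $\operatorname{int}\gamma B\times S^1$ and attaching a copy of $E$ by the map $\Phi_{\mathcal C}\gamma^{-1}$. Let $Y_n$ be obtained from $S^{m+2}$ by surgery at $B_1,\dots,B_n$. Let $Y$ be obtained from $\mathbb H\times S^1$ by surgery at all the $B_j$. Denote the attached copies of $E$ by $E_j$. The group $\Gamma$ acts properly and cocompactly on $Y$.

**Lemma 4.3.** *The maps $\Phi_{\mathcal A_n}$ and $\Phi_{\mathcal A}$ induce homeomorphisms $\Phi_n:Y_n\to S^{m+2}$ and $\Phi:Y\to\Omega(G)=S^{m+2}\setminus K_\infty$. The map $\Phi$ is equivariant, and on each compact set it agrees with $\Phi_n$ for large $n$.*

*Proof.* Suppose $U_W\cap U_{W'}\neq\emptyset$ for distinct $W,W'\in\mathcal A_n$. These walls meet a common $R$-ball, so they lie in one cluster $\gamma_l\mathcal C$. Then $U_W\cap U_{W'}\subset\operatorname{int}B_l$, and $l\le n$ by Lemma 4.2. Thus $\Phi_{\mathcal A_n}$ is defined on all of $Y_n$ outside the interiors of the $E_j$.

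For $j\le n$, the walls near $B_j$ are those of $\gamma_j\mathcal C$. So near $\partial B_j\times S^1$ we have $\Phi_{\mathcal A_n}=g_j\Phi_{\mathcal C}\gamma_j^{-1}$, where $g_j=\beta(o,\gamma_jo)\gamma_j$ is computed from $\mathcal A_n$. Extend the map over $E_j$ by $g_j$. The result $\Phi_n$ is a local homeomorphism from a closed connected manifold to $S^{m+2}$. It is therefore a covering, and hence a homeomorphism.

The same formulas, applied to $\mathcal A$, define an equivariant map $\Phi:Y\to S^{m+2}$. On a compact set they involve only finitely many walls, so there $\Phi=\Phi_n$ for large $n$. Hence $\Phi$ is an open embedding.

Since $G$ acts properly on the open set $\Phi(Y)$, this set lies in $\Omega(G)$. It is the orbit of a compact set, so it is also closed in $\Omega(G)$. Finally, $\Omega(G)$ is connected, being the complement of a sphere of codimension two. ∎

### Infinite compounding

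Each surgery ties one copy of $K$ into $S^m$ and leaves the ambient manifold a sphere. To see this precisely, choose a half-space $X\subset\overline{\mathbb H}$ whose interior contains $B$ and all the $U_{W_i}$. The set $\pi^{-1}(X)$ is a round ball meeting $S^m$ in an unknotted disc, and $\Phi_1$ is Möbius on the complementary ball. So surgery at $B$ replaces the ball pair over $X$ by the pair $(S^{m+2},K)$ with a round unknotted ball pair removed. In particular, it replaces a ball by a ball.

By the disc theorem, finitely many of the $B_j$ can be slid, as parametrized balls, to positions $\alpha_jB$, where the $\alpha_j\in \mathrm{SO}^\circ(m+1,1)$ are chosen so that the half-spaces $\alpha_jX$ are disjoint. The isotopy of $\mathbb H$ has compact support. Its product with $S^1$ shows that the result of the surgeries is unchanged. Therefore
$$(Y_n,S^m)\cong(S^{m+2},K\#\cdots\#K)\qquad(n\text{ summands}). \tag{4.1}$$

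Now let $C\subset\mathbb H$ be a smooth closed ball containing $B_1,\dots,B_n$ in its interior and missing the other $B_j$. Its complement is connected. So for $l>n$ we can slide $B_{n+1},\dots,B_l$ in this way outside $C$, into half-spaces missing $C$. Each of these surgeries replaces a ball by a ball, so there is a homeomorphism
$$\theta:Y_n\to Y_l\quad\text{equal to the identity over }C. \tag{4.2}$$

We can exhaust $\mathbb H$ by such balls. Take radii $t_s\uparrow\infty$ such that the spheres $\partial B(o,t_s)$ miss $\Gamma o$. Let $\psi$ be a diffeomorphism, supported in small disjoint neighborhoods of the $B_j$, that shrinks each $B_j$ towards its center until it misses these spheres. Put $C_s=\psi^{-1}B(o,t_s)$. This ball contains $B_1,\dots,B_{n_s}$ and misses the other $B_j$, where $n_s\to\infty$. Since $\psi$ moves points a bounded distance, $\psi\times\mathrm{id}$ extends by the identity to $S^m$. Hence $\pi^{-1}(\overline{\mathbb H}\setminus\operatorname{int}C_s)$ is a tubular neighborhood of $S^m$ in $Y_{n_s}$.

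Let $P_s$ be the part of $Y$ over $C_s$, including $E_1,\dots,E_{n_s}$, and put
$$N_s=S^{m+2}\setminus\Phi(\operatorname{int}P_s).$$
By Lemma 4.3, $N_{s+1}\subset\operatorname{int}N_s$ and $\bigcap_s N_s=K_\infty$. Choose $l>n_s$ with $\Phi=\Phi_l$ on $P_s$. By (4.2), the homeomorphism $\Phi_l\theta:Y_{n_s}\to S^{m+2}$ carries the above tubular neighborhood of $S^m$ onto $N_s$. By (4.1), its core is a connected sum of $n_s$ copies of $K$. Thus $K_\infty$ is an infinite compounding of $K$.

### Wildness

Since $m\ge2$, the space $(\mathbb H\setminus\bigcup_j\operatorname{int}B_j)\times S^1$ and each of its boundary components have fundamental group $\mathbb Z$, generated by the factor $S^1$. This circle is a meridian in each $E_j$, so it has infinite order there. By van Kampen's theorem, $\pi_1(Y)$ is the free product of the groups $\pi_1(E_j)$ amalgamated over this $\mathbb Z$. In particular, the inclusion $E=\Phi(E_1)\subset\Omega(G)$ is injective on fundamental groups. The same then holds for $gE$, for every $g\in G$.

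Suppose $K_\infty$ were locally flat at $\xi$. Then $\xi$ would have a neighborhood $O$ with $\pi_1(O\setminus K_\infty)=\mathbb Z$. Choose $g_n\in G$ with $g_no\to\xi$ and $g_n^{-1}o\to\eta\in K_\infty$. These maps converge to $\xi$ uniformly on compact subsets of $S^{m+2}\setminus\{\eta\}$. So $g_nE\subset O\setminus K_\infty$ for large $n$, and the injection $\pi_1(g_nE)\to\pi_1(\Omega(G))$ factors through $\mathbb Z$. Then $\pi_1(E)=\mathbb Z$, and $K$ is trivial by (F3). This contradiction completes the proof of Theorem 3.1. ∎

## 5. Quotient manifolds and variety components

Lemma 4.3 also describes the conformal manifold at infinity of $\mathbb H^{m+3}/G$.

**Corollary 5.1.** *Let $M=\mathbb H/\Gamma$. Then $\Omega(G)/G$ is obtained from $M\times S^1$ by replacing a tubular neighborhood of one circle fiber with the exterior of $K$.*

By the stability theorem [A2, Theorem 7.2], representations near a convex cocompact one are convex cocompact and quasiconformally conjugate to it on the sphere. The knot type of the limit set is thus locally constant among them. So $\rho$ and the inclusion $\Gamma\subset\text{Möb}(m+2)$ lie in different components of the space of convex cocompact representations of $\Gamma$.

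## References

[A1] B. Apanasov, Two-dimensional knots and representations of hyperbolic groups. arXiv:math/0102202.

[A2] B. Apanasov, *Conformal Geometry of Discrete Groups and Manifolds*. De Gruyter, 2000.

[A3] B. Apanasov, Group actions, Teichmüller spaces and cobordisms. arXiv:1611.00432.

[Be] I. Belegradek, Some curious Kleinian groups and hyperbolic 5-manifolds. Transform. Groups **2** (1997), 3–29.

[BT] M. Belolipetsky and S. Thomson, Systoles of hyperbolic manifolds. Algebr. Geom. Topol. **11** (2011), 1455–1469.

[BHW] N. Bergeron, F. Haglund and D. Wise, Hyperplane sections in arithmetic hyperbolic manifolds. J. London Math. Soc. **83** (2011), 431–448.

[BHV] M. Boege, G. Hinojosa and A. Verjovsky, Wild knots in higher dimensions as limit sets of Kleinian groups. Conform. Geom. Dyn. **13** (2009), 197–216.

[Bo] A. Borel, Compact Clifford–Klein forms of symmetric spaces. Topology **2** (1963), 111–122.

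[CDP] M. Coornaert, T. Delzant and A. Papadopoulos, *Géométrie et théorie des groupes*. Lecture Notes in Math. **1441**, Springer, 1990.

[EK] R. Edwards and R. Kirby, Deformations of spaces of imbeddings. Ann. of Math. **93** (1971), 63–88.

[FS] R. Fintushel and R. Stern, Knots, links, and 4-manifolds. Invent. Math. **134** (1998), 363–400.

[FQ] M. Freedman and F. Quinn, *Topology of 4-Manifolds*. Princeton Univ. Press, 1990.

[H] G. Hinojosa, A wild knot $S^2\hookrightarrow S^4$ as limit set of a Kleinian group: Indra's pearls in four dimensions. arXiv:math/0509215.

[JM] D. Johnson and J. Millson, Deformation spaces associated to compact hyperbolic manifolds. In *Discrete Groups in Geometry and Analysis*, Birkhäuser, 1987, 48–106.

[Ka] M. Kapovich, Kleinian groups in higher dimensions. arXiv:math/0701370.

[KPV] M. Kapovich, L. Potyagailo and E. Vinberg, Noncoherence of some lattices in $\mathrm{Isom}(\mathbb H^n)$. arXiv:math/0608415.

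[KM] A. Kawauchi and T. Matumoto, An estimate of infinite cyclic coverings and knot theory. Pacific J. Math. **90** (1980), 99–103.

[Ku] N. Kuiper, On conformally-flat spaces in the large. Ann. of Math. **50** (1949), 916–924.

[Mi] J. Millson, On the first Betti number of a constant negatively curved manifold. Ann. of Math. **104** (1976), 235–247.

[Su] D. Sullivan, The density at infinity of a discrete group of hyperbolic motions. Publ. Math. IHÉS **50** (1979), 171–202.

[Tu] P. Tukia, On isomorphisms of geometrically finite Möbius groups. Publ. Math. IHÉS **61** (1985), 171–214.
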